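\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\rhat}{\widehat{r}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\title{\bf Distributed estimation of generalized matrix rank:\\
Short proofs of the communication bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Several machines hold positive semidefinite $n\times n$ matrices and
want to estimate how many eigenvalues of the sum exceed a threshold.
Zhang, Wainwright and Jordan proved that this takes $\Omega(n^2)$ bits
deterministically, but only $\widetilde\Theta(n)$ bits with
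randomization. We give short, self-contained proofs of these results.
The deterministic lower bound follows from a trace identity and one
application of Jensen's inequality. The same Jensen bound analyzes a
simplified randomized algorithm. The randomized lower bound, originally
deduced from a theorem on the 2-SUM problem, is proved directly from
Cauchy--Schwarz and the chain rule for entropy.
\end{abstract}

\section{Introduction}

The generalized rank $\rank(A,c)$ of a positive semidefinite matrix $A$
counts its eigenvalues above $c$. It tells us, for instance, how many
principal components of a data set are worth keeping. When the data are
spread over $m$ machines, the matrix is available only as a sum
$A=A_1+\dots+A_m$, and one asks how many bits must be exchanged to
estimate the count.

Zhang, Wainwright and Jordan~\cite{ZWJ} answered this question up to
logarithmic factors for two machines. Their first main theorem is that
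deterministic protocols need $\Omega(rn)$ bits for matrices of rank
about $r$, even when a constant relative error is allowed. The proof
reduces from equality through an intermediate rank testing problem. It
builds a random packing of subspaces, and controls an eigenvalue of
each pair in the packing by a Gram--Schmidt process with a tail bound at
each of its $r$ steps. They also give a randomized algorithm using
$\widetilde O(mn)$ bits, based on a composition of two polynomial
filters, and an $\Omega(n)$ randomized lower bound, based on the 2-SUM
theorem of Woodruff and Zhang~\cite{WZ}.

In this paper we reprove all three results over their original
parameter ranges. The deterministic lower bound needs no reduction,
packing or Gram--Schmidt process. We give both players the same
projection, and show that two projections $P,Q$ with the same transcript
satisfy $\tr(PQ)\ge r/2$. Jensen's inequality shows that a random $P$
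does so with probability at most $e^{-rn/32}$, and hence there are many
transcripts. For the randomized upper bound we use a single explicit
polynomial, and the same Jensen bound supplies the concentration. For
the randomized lower bound we prove one derivative estimate that takes
the place of the 2-SUM theorem.

Our arguments draw on several earlier ideas. The hard inputs in both
lower bounds are modeled on those of~\cite{ZWJ}, and the deterministic
upper bound is theirs. Comparing a random subspace with a Gaussian
matrix by Jensen's inequality is the method of Tropp~\cite{Tropp}; we
apply it to the projection rather than to an orthonormal frame. Counting
eigenvalues with a polynomial filter and random test vectors goes back
at least to Di Napoli, Polizzi and Saad~\cite{DPS}. The closest
predecessors of our derivative estimate are two proofs of the
Gap-Hamming lower bound of Chakrabarti and Regev~\cite{CR}. Hadar et
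al.~\cite{HLPS} bound the Fisher information of a transcript through a
strong data processing inequality. Sawettamalya and Yu~\cite{SY} prove a
direct-sum theorem for the variance of a sum given the transcript. A
related decomposition of inner products of high-entropy vectors appears
in~\cite{ADGG}. From the disjointness proof of Bar-Yossef et
al.~\cite{BJKS} we borrow the auxiliary variable that makes the inputs
independent, and the cut-and-paste idea. Revealing the two inputs in
opposite orders is familiar from Barak et al.~\cite{BBCR}. Other rank
lower bounds concern exact singularity of integer
matrices~\cite{CS,Wang} or finite fields~\cite{SS}, where there is no
eigenvalue threshold. We know of no later proof of the deterministic
bound of~\cite{ZWJ}.

\section{Background and problem formulation}

We first fix the estimation problem and the communication model, both
of which are those of~\cite{ZWJ}.

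\subsection{Generalized matrix rank}

Machine $i$ holds a positive semidefinite matrix $A_i\in\R^{n\times n}$,
and the sum $A=\sum_{i=1}^m A_i$ has operator norm $\|A\|\le1$. In
particular, $0\preceq A_i\preceq A\preceq I$. Given thresholds
$c_1>c_2\ge0$ and a tolerance $\delta$, an estimate
$\rhat\in\{0,\dots,n\}$ is \emph{correct} if
\begin{equation}\label{eq:correct}
(1-\delta)\rank(A,c_1)\le\rhat\le(1+\delta)\rank(A,c_2).
\end{equation}
We assume $c_1\le1$, since otherwise $0$ is always correct. We write
$\gamma=c_1-c_2$ and $\bar c=(c_1+c_2)/2$. All projections are
orthogonal.

\subsection{Basics of communication complexity}

The machines write bits on a public blackboard, and at the end one of
them computes $\rhat$ from the blackboard and its own input. The cost is
the largest number of bits written. We denote by
$\mathcal D(c_1,c_2,\delta)$ the least cost of a deterministic protocol
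that is always correct. We denote by $\mathcal R_\epsilon(c_1,c_2,\delta)$
the least cost of a protocol with public randomness that is correct with
probability at least $1-\epsilon$ on each input. Under a promise on $A$,
the protocol can be run on any input but need only be correct on the
promised ones.

We use two elementary properties of a deterministic two-player
protocol~\cite{KN}. If its cost is $k$, it has at most $2^k$
transcripts. Also, the inputs that produce a given transcript form a
\emph{rectangle}: if $(x,y)$ and $(x',y')$ produce it, so does $(x,y')$.

\section{Main results and their consequences}

We now state the three theorems, numbered as in~\cite{ZWJ}.

\subsection{Bounds for deterministic algorithms}

\begin{theorem}\label{thm:det}
Let $1\le r\le n/4$ be an integer, and suppose that $A$ is promised to
have rank in $[r,2r]$.
\begin{enumerate}
\item[(a)] For all $0\le c_2<c_1$ and $\delta\in(0,1)$, we have
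$\mathcal D(c_1,c_2,\delta)=O\big(mrn\log(mrn/\gamma)\big)$.
\item[(b)] For $m=2$, $0\le c_2<c_1<1/20$ and $\delta\in(0,1/12)$, we
have $\mathcal D(c_1,c_2,\delta)\ge rn/23-1$.
\end{enumerate}
\end{theorem}

Taking $r=\lfloor n/4\rfloor$ gives the $\Omega(n^2)$ lower bound. The
proof is in Section~\ref{sec:det}.

\subsection{Bounds for randomized algorithms}

\subsubsection{Upper bound via a Bernstein polynomial}

Let $d=\lceil2\gamma^{-2}\ln(8n)\rceil$. Our filter is the Bernstein
polynomial of a step at $\bar c$,
\begin{equation}\label{eq:filter}
f(x)=\sum_{\bar cd\le j\le d}\binom dj x^j(1-x)^{d-j}
=:\sum_{j=0}^d a_jx^j .
\end{equation}
The outer polynomial in~\cite{ZWJ} is also a binomial tail, with its
step at $1/2$. Moving the step to $\bar c$ makes their inner Chebyshev
polynomial unnecessary.

\paragraph{Algorithm 1.} Set $\tau=(8mdn^{3/2}3^d)^{-1}$ and fix a number
of repetitions $T$.
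\begin{enumerate}
\item Draw a public uniformly random unit vector $u$, and put $v_0=u$.
\item For $j=0,\dots,d-1$, each machine $i$ posts $A_iv_j$ with its
entries rounded to multiples of $\tau$. Let $v_{j+1}$ be the sum of the
posted vectors.
\item Compute $n\sum_{j=0}^d a_ju^Tv_j$. Average this over $T$
independent runs of Steps 1--2, and output the nearest integer $\rhat$.
\end{enumerate}

\begin{theorem}\label{thm:upper}
Algorithm 1 has cost $O(Tmnd(d+\log m))$. For each $\delta\in[0,1)$, with
probability at least $1-2\exp(-T\delta^2\rank(A,c_1)/8)$,
\begin{equation}\label{eq:upper}
(1-\delta)\rank(A,c_1)-\tfrac34\le\rhat\le(1+\delta)\rank(A,c_2)+\tfrac34 .
\end{equation}
Consequently, for fixed $c_1,c_2$ and $\epsilon$, we have
$\mathcal R_\epsilon\big(c_1,c_2,1/\sqrt{\rank(A,c_1)}\big)=\widetilde O(mn)$.
\end{theorem}

The last tolerance is defined when $\rank(A,c_1)\ge1$.
Inequality~\eqref{eq:upper} implies the guarantee that~\cite{ZWJ} states
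for its own algorithm, which has $32$ in place of $8$ and larger
additive terms. The proof is in Section~\ref{sec:upper}.

\subsubsection{Lower bound}

\begin{theorem}\label{thm:lower}
Let $m\ge2$, $c_2<c_1<2c_2\le1$ and $\epsilon\le1/5$, and let
$16\le r\le n/4$ be an integer. Under the promise
$r\le\rank(A,c_1)\le\rank(A,c_2)\le2r$, we have
$\mathcal R_\epsilon(c_1,c_2,1/\sqrt r)=\Omega(n)$, with a universal
implied constant.
\end{theorem}

The proof is in Section~\ref{sec:lower}.

\section{Proofs}

The proofs rest on two lemmas, which are proved in the appendices.

\subsection{Proof of Theorem~\ref{thm:det}}\label{sec:det}

The first lemma says that the overlap of two subspaces obeys the usual
chi-squared moment bound.

\begin{lemma}\label{lem:jensen}
Let $P$ be a uniformly random projection of rank $s$ on $\R^n$, and let
$Q$ be a fixed projection of rank $q$. Then for all $|t|\le1/4$,
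\[
\E\,e^{tn\tr(PQ)}\le e^{(t+2t^2)sq}.
\]
\end{lemma}
\noindent See Appendix~\ref{app:jensen} for the proof.

\subsubsection{Proof of lower bound}

Take a correct protocol of cost $k$, and append one bit announcing
whether $\rhat\le13r/12$. We run it on inputs $(P/2,Q/2)$, where $P$ and
$Q$ are projections of rank $r$. The sum $A=(P+Q)/2$ always has norm at
most $1$ and rank in $[r,2r]$. When $P=Q$ it has rank $r$, so the
appended bit is ``yes''.

Suppose that $(P/2,P/2)$ and $(Q/2,Q/2)$ have the same transcript. By
the rectangle property, the bit is also ``yes'' on $(P/2,Q/2)$.
Thus~\eqref{eq:correct} shows that $\ell=\rank(A,c_1)$ is at most
$13r/11<6r/5$. Also $\ell\ge r$, because $A\succeq P/2$. So $A$ has at
most $r$ further nonzero eigenvalues, each at most $1/20$. Since
$\tr A=r$, its top $\ell$ eigenvalues sum to at least $19r/20$, and
Cauchy--Schwarz gives
\[
\frac{r+\tr(PQ)}2=\tr(A^2)\ge\frac{(19r/20)^2}{6r/5}\ge\frac{3r}4 .
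\]
That is, $\tr(PQ)\ge r/2$.

For each transcript that occurs on an input $(Q/2,Q/2)$, fix one such
$Q$. We have just shown that every $P$ satisfies $\tr(PQ)\ge r/2$ for
one of these at most $2^{k+1}$ projections. But for fixed $Q$ and
uniformly random $P$, Markov's inequality and Lemma~\ref{lem:jensen}
with $t=1/4$ give
\[
\Prob[\tr(PQ)\ge r/2]\le e^{-rn/8+3r^2/8}\le e^{-rn/32},
\]
using $r\le n/4$. Hence $2^{k+1}\ge e^{rn/32}$, and $k\ge rn/23-1$. \qed

\subsubsection{Proof of upper bound}

As in~\cite{ZWJ}, each machine sends a rounded factorization. Since
$0\preceq A_i\preceq A$, we can write $A_i=B_iB_i^T$ with
$B_i\in\R^{n\times2r}$ and $\|B_i\|\le1$. Machine $i$ posts the matrix
$\widetilde B_i$ obtained by rounding the entries of $B_i$ to multiples
of $\gamma/(12mrn)$. This has the stated cost. We have
$\|\widetilde B_i-B_i\|\le\gamma/(6m)\le1$, so
$\|\widetilde B_i\widetilde B_i^T-A_i\|\le\gamma/(2m)$. Therefore
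$\widetilde A=\sum_i\widetilde B_i\widetilde B_i^T$ satisfies
$\|\widetilde A-A\|\le\gamma/2$. By Weyl's inequality, corresponding
ordered eigenvalues of $\widetilde A$ and $A$ differ by at most
$\gamma/2$. Hence $\rhat=\rank(\widetilde A,\bar c)$ lies between
$\rank(A,c_1)$ and $\rank(A,c_2)$. \qed

\subsection{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

For $l=1,2$, let $Q_l$ project onto the span of the eigenvectors of $A$
with eigenvalue above $c_l$, and let $\rho_l=\rank(A,c_l)$ be its rank.

\paragraph{Approximation and rounding.}
For $x\in[0,1]$ we have $f(x)=\Prob[\mathrm{Bin}(d,x)\ge\bar cd]$. By
Hoeffding's inequality~\cite{Hoeffding}, a deviation of
$\mathrm{Bin}(d,x)$ from its mean by at least $d\gamma/2$ in a given
direction has probability at most $e^{-d\gamma^2/2}\le1/(8n)$. Hence
\begin{equation}\label{eq:sandwich}
Q_1-\tfrac1{8n}I\preceq f(A)\preceq Q_2+\tfrac1{8n}I .
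\end{equation}
Each round of Step 2 adds a rounding error of norm at most
$m\sqrt n\,\tau$. Since $\|A\|\le1$, it follows that
$\|v_j-A^ju\|\le dm\sqrt n\,\tau=3^{-d}/(8n)$. In particular
$\|A_iv_j\|\le2$, so each posted entry takes
$O(\log(1/\tau))=O(d+\log m)$ bits. This gives the cost bound.
Expanding~\eqref{eq:filter} shows that
$\sum_j|a_j|\le\sum_j\binom dj2^{d-j}=3^d$. So each run computes
$nu^Tf(A)u$ to within $1/8$. Let $Z_l$ be the average of $nu^TQ_lu$ over
the $T$ runs. Combining this error with~\eqref{eq:sandwich} and the
final rounding, we always have
\[
Z_1-\tfrac34\le\rhat\le Z_2+\tfrac34 .
\]
As $Z_1,Z_2\in[0,n]$, the output lies in $\{0,\dots,n\}$.

\paragraph{Concentration.}
Lemma~\ref{lem:jensen} with $P=uu^T$ gives
$\E e^{tTZ_l}\le e^{(t+2t^2)T\rho_l}$ for $|t|\le1/4$. Markov's
inequality with $t=\mp\delta/4$ then yields
\[
\Prob[Z_1<(1-\delta)\rho_1]\le e^{-T\delta^2\rho_1/8},\qquad
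\Prob[Z_2>(1+\delta)\rho_2]\le e^{-T\delta^2\rho_2/8}.
\]
Since $\rho_2\ge\rho_1$, this proves~\eqref{eq:upper}.

For the last claim, run the algorithm with
$T=\lceil128\ln(2/\epsilon)\rceil$ and apply~\eqref{eq:upper} with
$\delta=1/(4\sqrt{\rho_1})$. The failure probability is at most
$\epsilon$. Since $3/4\le3\delta\rho_1\le3\delta\rho_2$, the output
satisfies~\eqref{eq:correct} with tolerance $4\delta=1/\sqrt{\rho_1}$.
\qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

For $p\in[0,1/4]$, let $\Prob_p$ be the law of $X,Y\in\{\pm1\}^N$ under
which the pairs $(X_i,Y_i)$ are independent, with
\begin{equation}\label{eq:law}
\Prob_p(1,1)=\frac p4,\qquad
\Prob_p(1,-1)=\Prob_p(-1,1)=\frac{1-p}4,\qquad
\Prob_p(-1,-1)=\frac{2+p}4 .
\end{equation}
The second lemma says that a short protocol is insensitive to $p$.

\begin{lemma}\label{lem:deriv}
Suppose that Alice holds $X$, Bob holds $Y$, and $\phi\in\{0,1\}$ is
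determined by the transcript of a protocol of cost $k$, possibly with
public randomness. Then for $0\le p_0\le p_1\le1/4$,
\[
|\E_{p_1}\phi-\E_{p_0}\phi|\le16\sqrt k\,(\sqrt{p_1}-\sqrt{p_0}).
\]
\end{lemma}
\noindent See Appendix~\ref{app:deriv} for the proof.

\medskip
We may assume that $n$ is large and that all but two machines hold the
zero matrix. Let $h=1$ if $r\ge10^4$, and $h=r$ otherwise. Put
$N=\lfloor(n-r)/h\rfloor=\Omega(n)$. Alice lists $r$ ones, then $h$
copies of each bit $\Ind[X_i=1]$, then zeros up to length $n$. Her
matrix is $c_2$ times the diagonal matrix with these entries, and Bob
does the same with $Y$. The eigenvalues of $A$ lie in $\{0,c_2,2c_2\}$,
so $\|A\|\le1$ and
\[
\rank(A,c_1)=\rank(A,c_2)=r+hZ,\qquad
Z=\#\{i:X_i=Y_i=1\}\sim\mathrm{Bin}(N,p/4).
\]
The promise holds whenever $hZ\le r$. Given a protocol of cost $k$ and
error at most $1/5$, we append one bit $\phi$ that distinguishes two
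nearby values of $p$.

\paragraph{The case $r<10^4$.}
Take $p_0=0$, $p_1=4/N$ and $\phi=\Ind[\rhat>5r/4]$. The tolerance is at
most $1/4$, so a correct estimate gives $\phi=0$ if $Z=0$, and $\phi=1$
if $Z=1$. We have $\Prob_{p_0}[Z=0]=1$ and
$\Prob_{p_1}[Z=1]=(1-1/N)^{N-1}\ge1/e$. Thus
$\E_{p_1}\phi-\E_{p_0}\phi\ge\frac4{5e}-\frac15>\frac1{11}$.

\paragraph{The case $r\ge10^4$.}
Take $\mu_0=r/12$ and $\mu_1=\mu_0+8\sqrt r\le r/6$, and let
$p_l=4\mu_l/N$. Then $p_l\le1/4$, since $N\ge3r$. By Chebyshev's
inequality, $|Z-\mu_l|<2\sqrt r$ with $\Prob_{p_l}$-probability at least
$23/24$. On this event $Z\le r$, so a correct estimate is within
$2\sqrt r$ of $r+Z$, and therefore $|\rhat-r-\mu_l|<4\sqrt r$. Thus
$\phi=\Ind[\rhat>r+\mu_0+4\sqrt r]$ satisfies
$\E_{p_1}\phi-\E_{p_0}\phi\ge1-\frac25-\frac1{12}>\frac1{11}$.

\medskip
In the first case $\sqrt{p_1}-\sqrt{p_0}=2/\sqrt N$, and in the second
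it is at most $(\mu_1-\mu_0)/\sqrt{N\mu_0}\le28/\sqrt N$.
Lemma~\ref{lem:deriv} now gives $\frac1{11}\le16\cdot28\sqrt{(k+1)/N}$,
so $k=\Omega(N)=\Omega(n)$. \qed

\section{Discussion}

One moment bound for $\tr(PQ)$ accounts for both sides of the separation
between deterministic and randomized protocols. With $P$ of rank $r$ it
forces $e^{\Omega(rn)}$ transcripts, and with $P$ of rank one it shows
that a few test vectors suffice. The randomized lower bound takes
somewhat more space here than the reduction in~\cite{ZWJ}, but it
includes the hardness proof that the reduction imports.

The explicit filter~\eqref{eq:filter} has a price. Its degree is
quadratic in $1/\gamma$, so Algorithm 1 depends less favorably on the
gap than the algorithm of~\cite{ZWJ}. The $\widetilde O(mn)$ bound treats
the gap as a constant, both there and here. Our proofs do not address
the questions raised in~\cite{ZWJ} about the dependence on $m$ and about
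tolerances smaller than $1/\sqrt r$.

\appendix

\section{Proof of Lemma~\ref{lem:jensen}}\label{app:jensen}

Let $G\in\R^{n\times s}$ have independent $N(0,1)$ entries, and put
$V=G(G^TG)^{-1/2}$. Multiplying $G$ on the left by an independent
uniformly random orthogonal matrix preserves its law, fixes $G^TG$, and
makes $V$ a uniformly random orthonormal frame. Hence $V$ is uniform and
independent of $G^TG$, and we may take $P=VV^T$. Since
$GG^T=V(G^TG)V^T$ and $\E[G^TG]=nI$, we have
\[
\E[GG^T\mid V]=nP .
\]
The variable $\tr(GG^TQ)=\|QG\|_F^2$ is chi-squared with $sq$ degrees of
freedom. Jensen's inequality therefore gives
\[
\E e^{tn\tr(PQ)}\le\E e^{t\tr(GG^TQ)}=(1-2t)^{-sq/2}.
\]
Finally, $-\frac12\ln(1-2t)\le t+t^2/(1-2|t|)\le t+2t^2$ for
$|t|\le1/4$. \qed

\section{Proof of Lemma~\ref{lem:deriv}}\label{app:deriv}

By averaging over the public randomness, we may assume that the protocol
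is deterministic. Call its transcript $\Pi$. The function
$F(p)=\E_p\phi$ is a polynomial, so by integration it suffices to show
that $|F'(p)|\le8\sqrt{k/p}$ for $0<p\le1/4$. Fix such a $p$.

We generate $(X,Y)$ from a random pair $D=(K,L)$ of subsets of
$\{1,\dots,N\}$. Independently, each index lies in both sets, only in
$K$, only in $L$, or in neither, with probabilities
$p,\frac12-p,\frac12-p,p$. Given $D$, the coordinates of $X$ in $K$ and
of $Y$ in $L$ are independent uniform signs, and all others are $-1$.
This produces the law~\eqref{eq:law}. Write $\E_i$ for expectation
conditional on $i\in K\cap L$.

By~\eqref{eq:law}, the probability of $(X_i,Y_i)=(x,y)$ has derivative
$xy/4$ in $p$. The product rule therefore gives
\begin{equation}\label{eq:score}
F'(p)=\sum_i\E_i[\phi X_iY_i]=\frac1p\,\E[\phi S],
\qquad S=\sum_{i\in K\cap L}X_iY_i .
\end{equation}
We must show that $(\E[\phi S])^2\le64pk$.

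\paragraph{Removing the unpredictable part of $S$.}
By the rectangle property, $X$ and $Y$ are independent given $(\Pi,D)$.
So if $\mathcal F_i=\sigma(\Pi,D,X_{<i},Y)$ and
$\mathcal G_i=\sigma(\Pi,D,X,Y_{>i})$, then
\[
\alpha_i:=\E[X_i\mid\Pi,D,X_{<i}]=\E[X_i\mid\mathcal F_i],\qquad
\beta_i:=\E[Y_i\mid\Pi,D,Y_{>i}]=\E[Y_i\mid\mathcal G_i].
\]
Both $\alpha_i$ and $\beta_i$ are measurable for both $\sigma$-fields.
Put
\[
W_i=\Ind[i\in K\cap L]\,(X_i-\alpha_i)(Y_i-\beta_i),\qquad W=\sum_iW_i .
\]
Then $\E[W_i\mid\mathcal F_i]=\E[W_i\mid\mathcal G_i]=0$, so $W_i$ is
orthogonal to every function measurable for $\mathcal F_i$ or for
$\mathcal G_i$. These functions include $\phi$. They also include $W_j$
and the $j$th term of $S$ for $j\ne i$, using $\mathcal F_i$ if $j<i$
and $\mathcal G_i$ if $j>i$. Moreover,
\[
X_iY_i-(X_i-\alpha_i)(Y_i-\beta_i)=\alpha_iY_i+\beta_i(X_i-\alpha_i)
\]
is a sum of two such functions. Hence the $W_i$ are mutually orthogonal,
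and $W$ is orthogonal to both $\phi$ and $S-W$. We have $\E S^2=pN$, and
conditioning on $\mathcal F_i$ and then on $\mathcal G_i$ gives
$\E W_i^2=p\,\E_i[(1-\alpha_i^2)(1-\beta_i^2)]$. By Cauchy--Schwarz and
Pythagoras,
\begin{equation}\label{eq:pyth}
(\E[\phi S])^2\le\E(S-W)^2=\E S^2-\sum_i\E W_i^2
\le p\sum_i\E_i[\alpha_i^2+\beta_i^2].
\end{equation}

\paragraph{Passing to coordinates outside the intersection.}
Given $(\Pi,D)$, the vector $X$ is uniform over those points on Alice's
side of the rectangle that equal $-1$ outside $K$. So $\alpha_i$ is a
function of $(K,X,Y)$ that does not involve $L$. The triple $(K,X,Y)$
has the same law given $i\in K\setminus L$ as it has given
$i\in K\cap L$ and $Y_i=-1$. Therefore
\[
\E[\alpha_i^2\mid i\in K\setminus L]=\E_i[\alpha_i^2(1-Y_i)]
=\E_i[\alpha_i^2(1-\beta_i)],
\]
and symmetrically
$\E[\beta_i^2\mid i\in L\setminus K]=\E_i[\beta_i^2(1-\alpha_i)]$.
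For $\alpha,\beta\in[-1,1]$ we have
\[
(\alpha-\beta)^2=\big(\alpha(1-\beta)-\beta(1-\alpha)\big)^2
\le4\alpha^2(1-\beta)+4\beta^2(1-\alpha).
\]
Also $\E_i[\alpha_i\beta_i]=\E_i[X_iY_i]=0$. Each of the events
$i\in K\setminus L$ and $i\in L\setminus K$ has probability at least
$1/4$, so
\begin{equation}\label{eq:paste}
\E_i[\alpha_i^2+\beta_i^2]=\E_i(\alpha_i-\beta_i)^2
\le16\,\E\big[\alpha_i^2\Ind[i\in K]+\beta_i^2\Ind[i\in L]\big].
\end{equation}

\paragraph{Counting entropy.}
A random sign with mean $a$ has entropy at most $\ln2-a^2/2$ nats. The
chain rule therefore gives
\[
\frac12\sum_i\E\big[\alpha_i^2\Ind[i\in K]\big]
\le H(X\mid D)-H(X\mid\Pi,D)\le H(\Pi)\le k .
\]
The same holds for $\beta_i$ and $L$, by the chain rule in reverse
order. Together with~\eqref{eq:pyth} and~\eqref{eq:paste}, this yields
$(\E[\phi S])^2\le p\cdot16\cdot4k=64pk$, as required
by~\eqref{eq:score}. \qed

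\end{document}
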